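\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hH}{\widehat H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
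\newcommand{\RP}{\R\mathrm{P}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\def\Spin{{\rm Spin}}
\def\PSO{{\rm PSO}}
\def\SO{{\rm SO}}
\def\SU{{\rm SU}}
\def\Sp{{\rm Sp}}
\def\GL{{\rm GL}}

\title[Integral Langlands duality]{Extended affine Weyl groups, torsion in $K$-theory and integral Langlands duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Niblo, Plymen and Wright proved that the $C^*$-algebras of the extended affine Weyl groups of Langlands dual compact Lie groups have rationally isomorphic $K$-theory. We show that it is always enough to invert $2$, and that this is optimal. Among simple groups the isomorphism fails integrally for $\Spin(2n)$ and $\PSO(2n)$ with $n=9,11,13$ or $n\geq 15$, and for no others. In these cases we compute the torsion.
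\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a compact connected Lie group, $T$ a maximal torus with Lie algebra $\ft$, and $W$ the Weyl group. The extended affine Weyl group is $W_a'(G)=\Gamma\rtimes W$, where $\Gamma$ is the kernel of $\exp:\ft\to T$. Replacing $\Gamma$ by the coroot lattice gives the affine Weyl group $W_a(G)$. We will compare the finitely generated groups
$$\cK_i(G)=K_i(C^*_r(W_a'(G))),\qquad i\in\Z/2,$$
with those of the Langlands dual group $G^\vee$.

The Fourier transform identifies $\cK_i(G)$ with $K^i_W(T^\vee)$. Niblo, Plymen and Wright \cite{NPW1,NPW2} constructed a Poincar\'e duality $K^i_W(T^\vee)\cong K_i^W(T)$, in connection with the Baum-Connes correspondence. Combined with the universal coefficient theorem it gives
\begin{equation}\label{duality}
\rank\cK_i(G)=\rank\cK_i(G^\vee),\qquad \Tors\cK_i(G)\cong\Tors\cK_{i+1}(G^\vee).
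\end{equation}
The first equation is their rational duality theorem \cite[Theorem 1.2]{NPW1}. The second shows that the integral question is a question about torsion.

Solleveld \cite{Sol} found no torsion for the root data of $\GL_n$, ${\rm SL}_n$, ${\rm PGL}_n$, $\SO_n$, $\Sp_{2n}$ and $G_2$, and left the other root data open. The sectors of the extended quotients $T/\!/W$ and $T^\vee/\!/W$ were shown to be homotopy equivalent in types $A_n$ and $E_6$ in \cite{NPW3,NPW4}. Recently Majda, Niblo, Plymen and Wright \cite{MNPW} showed that dual sectors are in general equivalent after inverting $2$, but that some spheres for $\Spin(2n)$ are paired with projective spaces, or their suspensions, for $\PSO(2n)$. They ask whether the torsion of these sectors is seen by equivariant $K$-theory. The sectors are compared with $K$-theory by the Chern character, which loses all torsion, so a different method is needed.

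Put $\cN=\{9,11,13\}\cup\{n:n\geq15\}$. Our first result replaces rational coefficients by $\Z[\frac12]$ for all groups, and by $\Z$ for most.

\begin{theorem}\label{main}
Let $G$ be a compact connected Lie group. Then $\cK_*(G)$ has no odd torsion, and for $i=0,1$
$$\cK_i(G)\otimes\Z[\tfrac12]\cong\cK_i(G^\vee)\otimes\Z[\tfrac12].$$
If $G$ has no simple factor of type $D_n$ with $n\in\cN$, then $\cK_*(G)$ is torsion-free, $\cK_i(G)\cong\cK_i(G^\vee)$, and the two group $C^*$-algebras are $KK$-equivalent.
\end{theorem}

The second result shows that neither the prime $2$ nor any element of $\cN$ can be removed. Let $\mathcal P_n$ be the set of partitions of $n$ which have an odd part but no repeated odd part. Write $r(\lambda)$ for the number of odd parts of $\lambda$, and put
$$t_n=\sum_{\lambda\in\mathcal P_n}\Big\lfloor\frac{r(\lambda)-1}2\Big\rfloor.$$
Since $r(\lambda)\equiv n \pmod 2$ and $n\geq r(\lambda)^2$, we have $t_n>0$ exactly when $n\in\cN$. For instance $t_9=1$, $t_{11}=2$ and $t_{16}=1$.

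\begin{theorem}\label{sharp}
For $n\geq4$ the groups $\cK_n(\Spin(2n))$ and $\cK_{n+1}(\PSO(2n))$ are torsion-free, while
$$\Tors\cK_{n+1}(\Spin(2n))\cong\Tors\cK_n(\PSO(2n))\cong(\Z/2)^{t_n}.$$
For a simple group $G$, the graded groups $\cK_*(G)$ and $\cK_*(G^\vee)$ are isomorphic if and only if $G$ is not $\Spin(2n)$ or $\PSO(2n)$ with $n\in\cN$.
\end{theorem}

This answers the question of \cite{MNPW}. Torsion occurs in the equivariant $K$-theory of both tori, including the $\Spin$ torus, where the corresponding sectors are spheres. We also sharpen \cite[Corollary 1.3]{NPW1}.

\begin{corollary}\label{affine}
Let $G$ be semisimple of adjoint type, with no factor of type $B$ or $C$. Then $K_*(C^*_r(W_a'(G)))$ and $K_*(C^*_r(W_a(G)))$ are isomorphic after inverting $2$. If $G$ is simple, they are isomorphic unless $G=\PSO(2n)$ with $n\in\cN$, in which case they are not.
\end{corollary}

Here is an outline. Section \ref{example} computes the torsion of a family of crystallographic groups, which will account for all the torsion in Theorem \ref{sharp}. Section \ref{toral} introduces a class of algebras whose $K$-theory stays torsion-free under tensor products and crossed products, and gives two ways of recognising them. Sections \ref{classical} and \ref{exceptional} apply these to the classical and exceptional groups, keeping track of the action of the centre. The theorems are proved in Section \ref{end}.

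For a finite group $\Omega$ we regard $KK^\Omega$ as a triangulated category \cite{MeNe}, with suspension $\Sigma$ satisfying $\Sigma^2\cong\mathrm{id}$. We write $\simeq$ for isomorphism in $KK^\Omega$.

\section{The example of $\Spin(18)$: the space group $F222$}\label{example}

The torsion for $\Spin(18)$ comes from one three-dimensional space group, which Section \ref{classical} attaches to the partition $(5,3,1)$. It has an analogue in every dimension, and we treat these together.

Let $D_\infty$ be generated by the reflections $s_0(y)=-y$ and $s_1(y)=2-y$ of $\R$. Its abelianisation is $H=\la\sigma_0,\sigma_1\ra\cong(\Z/2)^2$, with $s_i\mapsto\sigma_i$. Let $\chi_0,\chi_1$ be the dual basis of $\hH$. The product of the abelianisation maps is a homomorphism $D_\infty^r\to H$. We put
$$X=C_0(\R)\rtimes D_\infty,\qquad P_r=C_0(\R^r\times H)\rtimes D_\infty^r\cong X^{\otimes r}\rtimes\hH,$$
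where $\hH$ acts on $X$ by the dual action.

For $r\geq1$ the kernel of $D_\infty^r\to H$ is $2L_r\rtimes F_r$, where $L_r\subset\Z^r$ is the lattice of vectors with even sum and $F_r$ is the group of even sign changes. Thus $P_r$ is Morita equivalent to $C(T_r)\rtimes F_r$, with $T_r=\R^r/2L_r$. For $r=3$ the kernel is the space group $F222$. The $2$-torsion in its $K$-theory is known from band theory \cite{SSG,GT}.

Let $V=\R^2$, with $\chi_i$ negating the basis vector $e_i$ and fixing the other. Let $Q=\{\pm e_0,\pm e_1\}$. We write $cJ$ for the open cone on a compact space $J$.

\begin{lemma}\label{X}
In $KK^{\hH}$ there is an exact triangle $X\to C(Q)\xrightarrow{\tau}\C\to\Sigma X$, where $\tau$ is the transfer. Moreover $X\simeq\Sigma C_0(V\times c\hH)$.
\end{lemma}

\begin{proof}
The ideal $C_0(\R\setminus\Z)\rtimes D_\infty$ is equivariantly Morita equivalent to $C_0(0,1)$, and the quotient to $C^*\la s_0\ra\oplus C^*\la s_1\ra=C(Q)$. The boundary class lies in $KK^{\hH}(C(Q),\C)=R(\la\chi_1\ra)\oplus R(\la\chi_0\ra)$. Its first component is computed in $C_0(-1,1)\rtimes\la s_0\ra$, on which $\chi_1$ acts trivially, so it equals $\pm1$. The same holds for the second. After adjusting signs the boundary class is the transfer.

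Functions on a finite $\hH$-set form a self-dual object of $KK^{\hH}$, and the dual of $\tau$ is the unit $\C\to C(Q)$. So $X$ has dual $X^*\simeq\Sigma C_0(cQ)$. Now $cQ$ is the union of the axes in $V$, and its complement consists of four freely permuted quadrants. Hence $C_0(cQ)\simeq\cone(j)$, where $j$ generates $KK^{\hH}(C(\hH),C_0(V))\cong\Z$.

The object $C_0(V)$ is its own inverse, hence self-dual, since $V\oplus V$ is a complex representation. Dualising again gives $X\simeq\cone(j^*)$, where $j^*$ generates $KK^{\hH}(C_0(V),C(\hH))\cong\Z$. The inclusion $C_0(V)\to C_0(V\times\hH)\simeq C(\hH)$ is also a generator, and its cone is $\Sigma C_0(V\times c\hH)$.
\end{proof}

Fix $r\geq1$ and let $\eps\in\{0,1\}$ be its parity. We have $(c\hH)^r=cJ$, where $J$ is the $r$-fold join of $\hH$. The lemma and the Thom isomorphism give
$$K_i(P_r)\cong K_{\hH}^{i+r}(V^\eps\times cJ).$$
The complex $J$ is free, $(r-2)$-connected and of dimension $r-1$, so it is the $(r-1)$-skeleton of a model of $E\hH$ of finite type. Let $Y$ be the Thom space of $V^\eps$ over $B\hH$. Up to homotopy it is $(\RP^\infty\times\RP^\infty)_+$ if $\eps=0$ and $\RP^\infty\wedge\RP^\infty$ if $\eps=1$. The Thom space over $J/\hH$ is the skeleton $Y^N$ with $N=r-1+2\eps$.

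The group $\cR=K^0_{\hH}(V^\eps)$ is $R(\hH)$ if $\eps=0$. If $\eps=1$ it is infinite cyclic, generated by a class restricting to $(1-\sigma_0)(1-\sigma_1)$ at the origin. In both cases $K^1_{\hH}(V^\eps)=0$. Compactifying the cone by $J$ therefore gives an exact sequence
\begin{equation}\label{seq}
0\to\widetilde K^1(Y^N)\to K^0_{\hH}(V^\eps\times cJ)\to\cR\to\widetilde K^0(Y^N)\to K^1_{\hH}(V^\eps\times cJ)\to0.
\end{equation}

We use the Atiyah-Hirzebruch spectral sequence. In positive degrees the integral cohomology of $Y$ embeds in $\mathbb F_2[x,y]$, and the K\"unneth theorem gives the following bases.
\begin{itemize}
\item[(A)] In even degrees we have the monomials $x^{2i}y^{2j}$ with $i,j\geq\eps$. These are permanent cycles, represented by the elements $(1-\sigma_0)^i(1-\sigma_1)^j$ of $\cR$.
\item[(B)] In odd degrees we have $x^{2i}y^{2j-1}+x^{2i-1}y^{2j}$ with $i,j\geq1$. There are $(k-1)/2$ of these in degree $k$. The differential $d_3=Sq^3$ sends this class to $x^{2i}y^{2j}(x^2+y^2)$, so it is injective in odd degrees.
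\end{itemize}
If $m$ is odd then $Y^m$ has the same even cohomology as $Y$ below degree $m$, so $\cR\to\widetilde K^0(Y^m)$ is onto by (A). If $m$ is even then $H^m(Y)$ injects into $H^m(Y^m)$. By (A) and (B) the odd classes that survive for $Y^m$ are then exactly those of degree $m-1$, so $\widetilde K^1(Y^m)\cong H^{m-1}(Y)$.

Now $Y^{N+1}/Y^N$ is a wedge of spheres. If $r$ is even then $N$ is odd, so the last term of \eqref{seq} vanishes. Also $\widetilde K^1(Y^{N+1})\cong H^{r-1}(Y)$ embeds in $\widetilde K^1(Y^N)$ with free cokernel. If $r$ is odd then $N$ is even and $\widetilde K^1(Y^N)\cong H^r(Y)$. In this case $\widetilde K^0(Y^{N+1})$ embeds in $\widetilde K^0(Y^N)$ with free cokernel, and this cokernel is the last term of \eqref{seq}. As $\cR$ is free, we have proved the following.

\begin{theorem}\label{Pr}
For $r\geq1$ the group $K_{r+1}(P_r)$ is torsion-free, and $\Tors K_r(P_r)\cong(\Z/2)^{\lfloor(r-1)/2\rfloor}$.
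\end{theorem}

\section{Toral algebras}\label{toral}

Crossed products by a diagonal action need not preserve torsion-freeness. To pass from simple groups to arbitrary groups we therefore need a stronger property.

\begin{definition}
Let $Z$ be a finite abelian group. A $Z$-algebra is \emph{toral} if it is a finite direct sum of algebras $C(L)\otimes B$ and their suspensions, where $B$ is a finite-dimensional $Z$-algebra and $L$ is a compact abelian Lie group on which $Z$ acts by translation through a homomorphism $Z\to L$. A $Z$-algebra is \emph{tame} if it is $KK^Z$-equivalent to a toral algebra.
\end{definition}

\begin{lemma}\label{tame}
Tame algebras are closed under tensor products and under pulling back the action along homomorphisms of finite abelian groups. If $A$ is tame then $K_*^Z(A)$ is torsion-free.
\end{lemma}

\begin{proof}
The first statement is clear. The algebra $(C(L)\otimes B)\rtimes Z$ consists of the sections of a locally trivial bundle of finite-dimensional algebras over $L/Z$. Its spectrum is a finite cover of $L/Z$, hence a disjoint union of tori. Over each of these we have a bundle of matrix algebras. Its Dixmier-Douady class is torsion, and so vanishes. The crossed product is thus Morita equivalent to the functions on a union of tori.
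\end{proof}

We use the following consequence of \cite[Corollary 3.3]{MN}, which rests on a theorem of Arano and Kubota. The \emph{bootstrap class} in $KK^\Omega$ consists of the objects equivalent to separable type I algebras. It is closed under cones and retracts, and contains all the algebras below.

\begin{theorem}[Meyer-Nadareishvili]\label{cyclic}
Let $\Omega$ be finite. A morphism in the bootstrap class of $KK^\Omega$ is invertible if it induces an isomorphism on $K^C_*$ for every cyclic subgroup $C\leq\Omega$.
\end{theorem}

\subsection{Groups of order two and three}

The next lemma is in the spirit of K\"ohler's classification \cite{Ko}, but we prove it directly. For $p=2,3$, every lattice over the group ring $\Z[C_p]$ is a sum of copies of $\Z$, $\Z[e^{2\pi i/p}]$ and $\Z[C_p]$, see \cite{Rei}. So a lattice is a permutation module exactly when its coinvariants are torsion-free. This property passes to summands, extensions and duals.

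\begin{lemma}\label{prime}
Let $\Omega=\la\alpha\ra$ have order $p\in\{2,3\}$ and let $A$ be in the bootstrap class. Suppose that $K_*(A)$ and $K^\Omega_*(A)$ are finitely generated and torsion-free, and that $K_*(A)$ is a permutation module. Then $A$ is tame.
\end{lemma}

\begin{proof}
Write $K_i=K_i(A)$, $K_i^\Omega=K_i^\Omega(A)$ and $R(\Omega)=\Z[t]/(t^p-1)$. Let $S=C(S^1)$ with the free rotation action. The circle bounds a disc, and it is the union of an orbit and $p$ arcs. This gives triangles
$$\C\xrightarrow{1-t}\C\to S\to\Sigma\C,\qquad \Sigma C(\Omega)\to S\to C(\Omega)\xrightarrow{1-\alpha}C(\Omega).$$
Hence $I_i=K_i^\Omega(A\otimes S)$ lies in exact sequences
\begin{gather*}
0\to\coker(1-t\,|\,K_i^\Omega)\to I_i\to\ker(1-t\,|\,K_{i+1}^\Omega)\to0,\\
0\to\coker(1-\alpha\,|\,K_{i+1})\to I_i\to\ker(1-\alpha\,|\,K_i)\to0.
\end{gather*}
By the second, $I_i$ is torsion-free. By the first, $K_*^\Omega$ is then a permutation module for $t$.

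We have $KK^\Omega(C(\Omega),A)=K_0$ and $KK^\Omega(A,C(\Omega))=KK(A,\C)$. By the universal coefficient theorem, the inclusion of a free summand $\Z[\Omega]$ of $K_0$ and the projection onto it are both induced by morphisms. So $C(\Omega)$ splits off $A$. In the same way, using $KK^\Omega(A,\C)=KK(A\rtimes\Omega,\C)$, a free summand $R(\Omega)$ of $K_0^\Omega$ splits off a copy of $\C$. The same applies in odd degree. We may therefore assume that $\alpha$ and $t$ act trivially.

Now $\Res\circ\Ind$ and $\Ind\circ\Res$ are multiplication by $p$. We identify $K_i^\Omega$ with its image under $\Res$, and write
$$K_i=U_i\oplus U_i',\qquad K_i^\Omega=U_i\oplus pU_i',\qquad\Ind K_i=pK_i.$$
The composites $K_i^\Omega\to I_i\to K_i$ and $K_{i+1}\to I_i\to K_{i+1}^\Omega$ are $\Res$ and $\pm\Ind$. The quotient of $I_i$ by the sum of its two subgroups therefore gives a natural isomorphism
\begin{equation}\label{resind}
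K_i/\Res K_i^\Omega\cong K_{i+1}^\Omega/\Ind K_{i+1}.
\end{equation}

Each basis vector of $U_i$ is a morphism $\Sigma^i\C\to A$ killed by $1-t$, so it extends to $\Sigma^iS$. Together these give $f:B\to A$, where $B$ is a sum of copies of $S$ and $\Sigma S$. For $S$ itself, $\Res$ is bijective in degree $0$ and has index $p$ in degree $1$. So $f$ is an isomorphism on the cokernels of $\Ind$, and by \eqref{resind} also on the cokernels of $\Res$. Thus the generators of the copies of $K_1(S)$ map to a basis of $U'_*/pU'_*$.

As $p\leq3$, the map $\GL_m(\Z)\to\GL_m(\mathbb F_p)$ is onto, so this basis lifts to a basis of $U'_*$. Adding to $f$ a morphism that factors through $S\to\Sigma\C$ changes the image of the generator of $K_1(S)$ by any chosen element of $\Res K_*^\Omega$, and does not affect $K_0(S)$. We can thus make $f$ an isomorphism on $K_*$. It remains an isomorphism on the cokernels of $\Res$, so it is one on $K_*^\Omega$. Theorem \ref{cyclic} completes the proof.
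\end{proof}

\subsection{Unimodular correspondences}

Let $\cE$ be a finite-dimensional equivariant correspondence between finite-dimensional $\Omega$-algebras $B$ and $B'$. Given $\omega\in\Omega$, implement $\omega$ on each $\omega$-fixed irreducible representation of $B$ or $B'$ by an operator whose order divides that of $\omega$. Then $\omega$ acts on the multiplicity space of $\cE$ at each pair of fixed irreducibles. Let $m_\omega$ be the matrix of traces of these actions. We call $\cE$ \emph{unimodular} if every $m_\omega$ is square and its determinant is an algebraic unit. Other choices only multiply rows and columns by roots of unity.

We record three ways to obtain unimodular correspondences.
\begin{itemize}
\item[(U1)] Suppose that the multiplicity matrix is unitriangular with respect to an equivariant bijection $\Irr B\cong\Irr B'$. Then $\cE$ is unimodular, since $m_\omega$ is triangular with roots of unity on the diagonal.
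\item[(U2)] A tensor product of unimodular correspondences is unimodular, since the matrices are Kronecker products.
\item[(U3)] If $\cE$ is unimodular for $\Omega$, then $\cE\otimes\cE$ is unimodular for $\Omega\wr\Z/2$. Indeed the matrix of $(\omega,\omega')$ composed with the flip is $m_{\omega\omega'}$.
\end{itemize}

\begin{lemma}\label{unimodular}
A unimodular correspondence induces an isomorphism on $K_*^C$ for every cyclic $C\leq\Omega$.
\end{lemma}

\begin{proof}
Let $C=\la\omega\ra$. The quotient of $K_0^C(B)$ by the classes induced from proper subgroups is the free $\Z[e^{2\pi i/|C|}]$-module on $(\Irr B)^\omega$. On these quotients $\cE$ acts by $m_\omega$. By induction on $|C|$, the map on $K_0^C$ is onto. The free abelian group $K_0^C(B)$ has rank $|C|^{-1}\sum_{g,h\in C}|(\Irr B)^{\la g,h\ra}|$. This is the same for $B'$, because each $\la g,h\ra$ is cyclic and the matrices are square.
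\end{proof}

\subsection{Decomposition into pieces}

Let $\cW$ act properly and cocompactly on a Euclidean space $\ft$, preserving a tessellation by simplices. Let $\cW\to\Omega$ be a surjection onto a finite group, with kernel $\cW_0$. We equip $A=C_0(\ft\times\Omega)\rtimes\cW$ with the action of $\Omega$ by right translation. It is Morita equivalent to $C_0(\ft)\rtimes\cW_0$.

A \emph{piece} $d=(Y,\Pi,\Pi_0,U)$ consists of a subcomplex $Y\subset\ft$, a subgroup $\Pi\leq\cW$ acting cocompactly on $Y$, a normal subgroup $\Pi_0$ of $\Pi$ which lies in $\cW_0$ and fixes $Y$ pointwise, and a finite-dimensional unitary representation $U$ of $\Pi$. Put
$$A_d=C_0(Y\times\Omega)\rtimes(\Pi/\Pi_0).$$
The proper map $\cW\times_\Pi Y\to\ft$ and Morita equivalence give a morphism from $A$ to $C_0(Y\times\Omega)\rtimes\Pi$. We compose it with the homomorphism $fg\mapsto f[g]\otimes\ol{U}(g)$ into $A_d\otimes\End(\ol U)$. The result is an element of $KK^\Omega(A,A_d)$, given by a correspondence that is linear over $C(\ft/\cW)$.

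Up to Morita equivalence, the fibre of $A$ at the orbit of $x$ is $C(\Omega)\rtimes\cW_x$. The fibre of $A_d$ is the sum of the algebras $C(\Omega)\rtimes(\Pi_y/\Pi_0)$, over the $\Pi$-orbits of points $y\in Y\cap\cW x$. The fibre correspondence takes a representation $\rho$ of such a summand to the representation induced from $U\otimes\rho$.

\begin{proposition}\label{pieces}
Given finitely many pieces, suppose that every fibre of the morphism $A\to\bigoplus_dA_d$ is unimodular. Then this morphism is a $KK^\Omega$-equivalence.
\end{proposition}

\begin{proof}
Pass to the barycentric subdivision and filter both algebras by the skeleta of $\ft/\cW$. Over an open simplex $e$ the morphism is $\mathrm{id}_{C_0(e)}$ tensored with a fibre correspondence. Lemma \ref{unimodular} and the five lemma show that it is an isomorphism on $K_*^C$ for all cyclic $C$. Now apply Theorem \ref{cyclic}.
\end{proof}

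\section{The classical affine Weyl groups}\label{classical}

For $G$ simple and simply connected, let $A(G)=C(T)\rtimes W$, with the centre $\Omega$ of $G$ acting by translation on $T$. This is equivariantly Morita equivalent to $C_0(\ft\times\Omega)\rtimes\cW$, where $\cW=W_a'(G/\Omega)$ and $\cW_0=W_a(G)$. We will decompose it into pieces, whose shapes are suggested by the sectors in \cite{Sol,NPW3,MNPW}.

For a partition $\lambda$, let $m_k$ be the number of parts equal to $k$. We divide $|\lambda|$ coordinates into blocks whose sizes are the parts, and let $S_\lambda$ be the corresponding Young subgroup. If a point is constant on the blocks, $y_{k,1},\dots,y_{k,m_k}$ denote its values on the blocks of size $k$. Let $\mathcal I_m$ be the correspondence which assigns to each partition $\lambda$ of $m$ the representation $\Ind_{S_\lambda}^{S_m}1$. By Young's rule it is unitriangular for the dominance order.

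\subsection{Type $A$}

Here $\ft=\R^n/\R(1,\dots,1)$ and $\cW=(\Z^n/\Z(1,\dots,1))\rtimes S_n$. The map to $\Omega=\Z/n$ is the sum of the coordinates of the translation part.

For a partition $\lambda$ of $n$ let $Y_\lambda$ be the set of points which are constant on blocks and satisfy
$$y_{k,1}\leq\dots\leq y_{k,m_k}\leq y_{k,1}+1\qquad\text{for all }k.$$
Let $\rho_k\in\cW$ move whole blocks so as to send these values to $(y_{k,2},\dots,y_{k,m_k},y_{k,1}+1)$. Take $\Pi_0=S_\lambda$, let $\Pi$ be generated by $S_\lambda$ and the $\rho_k$, and let $U$ be trivial.

The space $(\ft\times\Omega)/\cW=T/W$ consists of the configurations of $n$ points of $\R/\Z$ with sum zero. The abelian group $\Pi/\Pi_0$ acts freely on $Y_\lambda\times\Omega$. The quotient consists of such configurations together with a grouping into blocks of coincident points, of sizes given by $\lambda$. So over a configuration with multiplicities $n_z$, the points of all the pieces correspond to choices of a partition of each $n_z$. The fibre correspondence is $\bigotimes_z\mathcal I_{n_z}$, summed over an $\Omega$-orbit of configurations. It is unimodular by (U1).

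If $\lambda$ has $b$ distinct parts, then $Y_\lambda$ is the product of $\R^{b-1}$ with some simplices. Contract the simplices to their barycentres. The group $\Pi/\Pi_0$ acts on the remaining $\R^{b-1}$ by translations, so $A_\lambda\simeq C(L)$ for the compact abelian Lie group $L=(\R^{b-1}\times\Omega)/(\Pi/\Pi_0)$. Proposition \ref{pieces} now gives the following.

\begin{proposition}\label{typeA}
The algebra $A(\SU(n))$ is tame. For $n=2$ it is equivalent to a finite-dimensional algebra.
\end{proposition}

\subsection{A basis for the representations of $W(B_a)$}

Let $\chi$ be the character of $W(B_a)$ with kernel $W(D_a)$. Under the induction product, $M=\bigoplus_{a\geq0}R(W(B_a))$ is a polynomial ring $\Z[h_k,h_k':k\geq1]$, where $h_k$ and $h_k'$ are the characters $1$ and $\chi$ of $W(B_k)$; see \cite[Chapter I, Appendix B]{Mac}. Tensoring with $\chi$ is the ring involution which exchanges $h_k$ and $h_k'$. Put
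$$u_k=\Ind_{S_k}^{W(B_k)}1=\sum_ih_{k-i}h_i',\qquad g_k=\Ind_{S_k\times\{\pm1\}}^{W(B_k)}1=\sum_{i\text{ even}}h_{k-i}h_i',$$
and $u_\lambda=\prod_ku_k^{m_k}$. For odd $k$ we have $g_k+\chi g_k=u_k$.

For each odd $k$ that occurs in $\lambda$, choose one block of size $k$ and take the involution which negates it. These involutions generate an elementary abelian group $\Theta_\lambda$. For a character $\eta$ of $\Theta_\lambda$ let $v_{\lambda,\eta}$ be induced from $1\boxtimes\eta$ on $S_\lambda\times\Theta_\lambda$. It is obtained from $u_\lambda$ by replacing one factor $u_k$ by $g_k$ or $\chi g_k$, for each odd $k$ that occurs.

\begin{lemma}\label{basis}
There is a set $\cD$ of representations of the groups $W(B_c)$, $c\geq1$, such that the elements
$$v_{\lambda,\eta},\qquad u_\lambda\delta,\qquad\chi(u_\lambda\delta)\qquad(\delta\in\cD)$$
form a $\Z$-basis of $M$. The involution $\chi$ permutes this basis. It fixes exactly the elements $u_\lambda$ with all parts of $\lambda$ even.
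\end{lemma}

\begin{proof}
We have $M=\Z[h_k,u_k]$, so $M$ is free over $\Z[u_k]$ on any homogeneous lift of a basis of $\ol M=M/(u_1,u_2,\dots)$. Identify $\ol M=\Z[h_k]$ with the ring of symmetric functions. Then $h_k'=(-1)^ke_k$, so $\chi$ acts on Schur functions by $s_\nu\mapsto(-1)^{|\nu|}s_{\nu'}$.

Let $k$ be odd. By Pieri's rule the image $\bar g_k$ is the sum of all hook Schur functions of degree $k$, so it is congruent to the power sum $p_k$ modulo $2$. Also $\chi\bar g_k=-\bar g_k$, and $\bar g_k$ equals $h_k$ modulo decomposable elements. The products $\bar g_S=\prod_{k\in S}\bar g_k$, for finite sets $S$ of odd numbers, are therefore a basis of a $\chi$-invariant saturated sublattice $M_0\subset\ol M$.

In each degree, the Tate cohomology of $\la\chi\ra$ with coefficients in $\ol M$ has an $\mathbb F_2$-basis indexed by the self-conjugate partitions $\nu$. For $M_0$ it has a basis indexed by the sets $S$. The matrix of the map between them consists of the values modulo $2$ of the characters $\nu$ of the symmetric group at the cycle types $S$. Taking diagonal hook lengths gives a bijection $\nu\mapsto S(\nu)$. By the Murnaghan-Nakayama rule, the value is $\pm1$ for $S=S(\nu)$ and is $0$ if $S$ is lexicographically larger. So the matrix is invertible.

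It follows that the lattice $\ol M/M_0$ has vanishing Tate cohomology, and so is free over $\Z[\la\chi\ra]$. Lift a homogeneous basis of this free module to a subset $\cD$ of $M$. Adding multiples of regular representations, which vanish in $\ol M$, we may take its elements to be genuine representations. The elements $g_S$, $\delta$ and $\chi\delta$ then form a basis of $M$ over $\Z[u_k]$.

Finally, for odd $k$ the group $\Z[u_k]\oplus\Z[u_k]g_k$ has the $\Z$-basis consisting of $1$ and the elements $u_k^jg_k$, $u_k^j\chi g_k$ for $j\geq0$. Hence the $v_{\lambda,\eta}$ are a $\Z$-basis of the submodule generated by the $g_S$.
\end{proof}

Let $\la\sigma\ra$ have order two. The group $W(B_a)$ acts on it by translation through $\chi$, and so $C(\la\sigma\ra)\rtimes W(B_a)$ is a $\la\sigma\ra$-algebra. Consider the pairs $(\delta,\lambda)$ of total size $a$, with $\delta\in\cD\cup\{\emptyset\}$ and $\emptyset$ of size $0$. Put $\Theta_{\emptyset,\lambda}=\Theta_\lambda$, and $\Theta_{\delta,\lambda}=W(B_c)/W(D_c)$ if $\delta\in\cD$ has size $c$. We define a correspondence $\cE_a$ from $C(\la\sigma\ra)\rtimes W(B_a)$ to
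$$\bigoplus_{(\delta,\lambda)}C(\la\sigma\ra)\rtimes\Theta_{\delta,\lambda}.$$
For $\delta=\emptyset$ it induces a representation from $S_\lambda\times\Theta_\lambda$. For $\delta\in\cD$ it tensors with $\delta$ and induces from $W(B_c)\times S_\lambda$. In both cases $S_\lambda$ acts trivially.

\begin{lemma}\label{endpoint}
The correspondence $\cE_a$ is unimodular.
\end{lemma}

\begin{proof}
For $a=0$ it is the identity. For $a>0$ the first algebra is Morita equivalent to $C^*(W(D_a))$. The irreducibles of the second algebra are of two kinds. There is a $\sigma$-fixed one for each free orbit $\{v,\chi v\}$ in the basis of Lemma \ref{basis}, and it is sent to the restriction of $v$ to $W(D_a)$. There are two for each $\lambda$ with even parts. These are exchanged by $\sigma$, and are sent to $u_\lambda^+=\Ind_{S_\lambda}^{W(D_a)}1$ and its conjugate $u_\lambda^-$.

The irreducibles of $W(D_a)$ are obtained in the same pattern from the $\chi$-orbits on $\Irr W(B_a)$. In both bases of $R(W(B_a))$ the fixed elements are indexed by the partitions of $a/2$. So $m_1$ and $m_\sigma$ are square.

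Up to signs, the entry of $m_\sigma$ at $\{\pi,\chi\pi\}$ and $\{v,\chi v\}$ is the multiplicity of $\pi$ in $v$ minus that of $\chi\pi$. Thus $m_\sigma$ is a change of basis in the lattice $R(W(B_a))/R(W(B_a))^\chi$.

It remains to show that $m_1$ is onto. Its image contains $\Res R(W(B_a))$, since $\Res u_\lambda=u_\lambda^++u_\lambda^-$. This suffices if $a$ is odd. If $a$ is even, the cokernel of $\Res$ is free on one half of each split character $[\nu,\nu]$. For a partition $\rho$ of $a/2$ let $w^\pm_\rho$ represent the two classes of cycle type $2\rho$ in $W(D_a)$, with $w_\rho^+\in S_a$. Consider the map
$$f\mapsto\big(\rho\mapsto2^{-\ell(\rho)}(f(w^+_\rho)-f(w^-_\rho))\big).$$
It kills restrictions, and sends a half of $[\nu,\nu]$ to plus or minus the character $\nu$ of $S_{a/2}$, see \cite[\S10.4]{GP}. So it identifies the cokernel with $R(S_{a/2})$.

The centraliser of $w_\rho^+$ in $W(D_a)$ is $2^{\ell(\rho)}$ times as large as its centraliser in $S_a$, and the class of $w_\rho^-$ misses $S_a$. The induced character formula therefore shows that $u_{2\mu}^+$ maps to $\Ind_{S_\mu}^{S_{a/2}}1$. These representations form a basis of $R(S_{a/2})$.
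\end{proof}

\subsection{Types $B$, $C$ and $D$}

The affine Weyl group of $\Sp(n)$ is $\widetilde C_n=D_\infty^n\rtimes S_n$, acting on $\R^n$ with fundamental domain $0\leq x_1\leq\dots\leq x_n\leq1$. The map $D_\infty^n\to H$ extends to $\widetilde C_n$, trivially on $S_n$. Its kernel $2L_n\rtimes W(D_n)$ is the affine Weyl group of $\Spin(2n)$. The involution $\iota(x)=(1-x_1,\dots,1-x_n)$ exchanges $s_0$ and $s_1$. So $\cW=\widetilde C_n\rtimes\la\iota\ra$ maps onto the dihedral group $\Delta=H\rtimes\la\iota\ra$ of order $8$. We will decompose the $\Delta$-algebra
$$\mathcal A_n=C_0(\R^n\times\Delta)\rtimes\cW\simeq C_0(\R^n\times H)\rtimes\widetilde C_n.$$
The algebra $P_r$ becomes a $\Delta$-algebra in the same way.

The pieces are indexed by triples $d=(\delta_0,\delta_1,\lambda)$ of total size $n$, where $\delta_i\in\cD\cup\{\emptyset\}$ has size $c_i$. Set the first $c_0$ coordinates equal to $0$ and the last $c_1$ equal to $1$. Divide the others into blocks according to $\lambda$, and impose
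\begin{equation}\label{simplices}
0\leq y_{k,1}\leq\dots\leq y_{k,m_k}\leq1\qquad\text{for all }k.
\end{equation}
For odd $k$ occurring in $\lambda$, let $s_{k,0}$ apply $s_0$ to every coordinate in the first block of size $k$. Let $s_{k,1}$ apply $s_1$ to every coordinate in the last one. As $k$ is odd, $s_{k,i}$ maps to $\sigma_i$. Let $\Theta_d$ be generated by those $s_{k,i}$ for which $\delta_i=\emptyset$. Let $Y_d$ be the union of the $\Theta_d$-translates of the product of simplices \eqref{simplices}; it is convex. Put
\begin{gather*}
\Pi=W(B_{c_0})\times W(B_{c_1})\times S_\lambda\times\Theta_d,\\
\Pi_0=W(D_{c_0})\times W(D_{c_1})\times S_\lambda,\qquad U=\delta_0\boxtimes\delta_1\boxtimes1\boxtimes1,
\end{gather*}
where $W(B_{c_1})$ acts about the point $(1,\dots,1)$.

If $\delta_0\neq\delta_1$ we use only one of $(\delta_0,\delta_1,\lambda)$ and $(\delta_1,\delta_0,\lambda)$. Its $\Delta$-algebra is the sum of the $H$-algebras of both. If $\delta_0=\delta_1$ we enlarge $\Pi$ by an involution $\iota_d$. This is the product of $\iota$ with the permutation which exchanges the first and last $c_0$ coordinates and reverses the order of the blocks of each size. It acts on $U$ by exchanging the first two factors.

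\begin{theorem}\label{decomposition}
In $KK^\Delta$ we have $\mathcal A_n\simeq B\oplus\bigoplus_{\lambda\in\mathcal P_n}P_{r(\lambda)}$, where $B$ is finite-dimensional.
\end{theorem}

\begin{proof}
Let $x$ lie in the fundamental domain, with $n_z$ coordinates equal to $z$ for $z\in[0,1]$. Its stabiliser in $\widetilde C_n$ is $W(B_{n_0})\times\prod_{0<z<1}S_{n_z}\times W(B_{n_1})$. A point of \eqref{simplices} lying over $x$ is determined by the partitions $\lambda_z$ formed by the blocks with value $z$. It is fixed by $s_{k,i}$ exactly when $k$ is a part of $\lambda_i$. As $d$ varies, these points therefore correspond to independent choices of a pair $(\delta_0,\lambda_0)$ of size $n_0$, partitions $\lambda_z$ of $n_z$ for $0<z<1$, and a pair $(\delta_1,\lambda_1)$ of size $n_1$. The fibre correspondence over $\widetilde C_nx$ is
$$\cE_{n_0}\otimes\Big(\bigotimes_{0<z<1}\mathcal I_{n_z}\Big)\otimes\cE_{n_1},$$
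with $\sigma_0$ and $\sigma_1$ acting on the two outer factors.

If $\iota x\notin\widetilde C_nx$, then $\iota$ exchanges this with the fibre over $\widetilde C_n\iota x$, and only elements of $H$ fix any irreducibles. Otherwise $\iota$ flips the two outer factors and preserves the middle one, compatibly with its unitriangular form. In both cases the fibre is unimodular, by Lemma \ref{endpoint} and (U1)--(U3). So $\mathcal A_n\simeq\bigoplus A_d$ by Proposition \ref{pieces}.

If $\Pi$ is finite then $Y_d$ contracts equivariantly to a point, and $A_d$ is equivalent to a finite-dimensional algebra. Otherwise $\delta_0=\delta_1=\emptyset$ and $\Theta_d=D_\infty^r\times H^s$. Here $r\geq1$ counts the odd $k$ with $m_k=1$, and $s$ counts those with $m_k\geq2$. Contracting the compact factors of $Y_d$ gives
$$A_d\simeq C_0(\R^r\times H)\rtimes(D_\infty^r\times H^s).$$
If $s=0$ then $\lambda\in\mathcal P_n$ and this is $P_r$.

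If $s>0$, the last factor of $H^s$ is central in $\Theta_d$ and maps isomorphically onto $H$. Then $A_d\simeq X^{\otimes r}\otimes C^*(H^{s-1})$, where $H$ acts trivially and $\iota$ acts diagonally. As a $\la\iota\ra$-algebra $X$ is equivalent to $A(\SU(2))$, and hence to a finite-dimensional algebra by Proposition \ref{typeA}.
\end{proof}

\begin{corollary}\label{BCD}
The algebras $A(\Sp(n))$ and $A(\Spin(2n+1))$ are tame. The algebra $A(\Spin(2n))$ is equivalent to
$$B\oplus\bigoplus_{\lambda\in\mathcal P_n}C(T_{r(\lambda)})\rtimes F_{r(\lambda)},$$
where $B$ is finite-dimensional and the centre acts on each torus by translations. It is tame if $n\notin\cN$.
\end{corollary}

\begin{proof}
We have $A(\Sp(n))\simeq\mathcal A_n\rtimes H$, with the centre acting through $\iota$. Here $P_r\rtimes H\simeq X^{\otimes r}$, which we have just seen is equivalent to a finite-dimensional algebra.

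Next $A(\Spin(2n+1))\simeq\mathcal A_n\rtimes\la\sigma_0\ra$, with the centre acting through $\sigma_1$. Here $P_r\rtimes\la\sigma_0\ra\simeq X^{\otimes r}\rtimes\la\chi_1\ra$ with the dual action. Since $\chi_1$ fixes a point of $Q$, the transfer in Lemma \ref{X} is $\chi_1$-equivariantly split surjective. So $X$ is $\chi_1$-equivariantly equivalent to a finite-dimensional algebra, and the crossed product is tame.

The centre $\Omega$ of $\Spin(2n)$ is the image in $\Delta$ of the translations by $2\Z^n+\Z(1,\dots,1)$, namely $\la\sigma_0\sigma_1,\iota\sigma_0^n\ra$. This depends only on the parity of $n$. As $r(\lambda)\equiv n \pmod 2$, it also acts on $T_{r(\lambda)}$ by translations, and the decomposition follows.

If $n\notin\cN$ then only $r=1,2$ occur, and $C(T_1)$ is toral. For $r=2$ we have $F_2=\{\pm1\}$, and $\Omega$ is the $2$-torsion subgroup of the elliptic curve $T_2$. The projection onto the $F_2$-invariants generates an ideal which is Morita equivalent to $C(T_2/F_2)=C(\C\mathrm P^1)$. The quotient is $C(\Omega)$, given by the sign representations at the four fixed points. The boundary class lies in $KK_1^\Omega(C(\Omega),C(\C\mathrm P^1))=K^1(\C\mathrm P^1)=0$, so $P_2\simeq C(\C\mathrm P^1)\oplus C(\Omega)$.

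The action on $\C\mathrm P^1$ comes from a projective representation on $\C^2$. The trivial and tautological line bundles define a morphism $\C\oplus M_2(\C)\to C(\C\mathrm P^1)$ in $KK^\Omega$. Over a cyclic subgroup the projective representation lifts, and the projective bundle theorem applies. By Theorem \ref{cyclic} the morphism is invertible, so $P_2$ is tame.
\end{proof}

\section{The exceptional affine Weyl groups}\label{exceptional}

In this section $G$ is simply connected of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$. Its centre $\Omega$ has order at most $3$, and we write $W_a'$ for the extended affine Weyl group of $G/\Omega$. A \emph{parabolic subgroup} $P$ is the stabiliser in $W_a$ of a point of $\ft$, and $N(P)$ is its normaliser in $W_a$. Following Reeder \cite{Ree} and Solleveld \cite{Sol}, we filter representation rings by parabolic induction.

\subsection{Elliptic representations}

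Let $\ol R(P)$ be the quotient of $R(P)$ by the representations induced from proper parabolic subgroups. Its complexification is the space of class functions on the elliptic elements of $P$, those lying in no proper parabolic subgroup \cite[Proposition 2.2.2]{Ree}. The first half of the next lemma follows the argument of \cite[\S1.1]{Sol}.

\begin{lemma}\label{elliptic}
The group $\ol R(P)$ is torsion-free, and the normaliser of $P$ in $W_a'$ acts trivially on it.
\end{lemma}

\begin{proof}
The group $\ol R(P)$ is the tensor product of the corresponding groups for the irreducible factors of $P$. Each factor is the Weyl group of an adjoint complex group of type $A$, of type $B_m$ with $m\leq4$, of type $D_m$ with $m\leq8$, or of exceptional type.

For a unipotent element $u$ of such a group, let $A(u)$ be the component group of its centraliser. Let $R^\circ(A(u))$ be spanned by the irreducibles occurring in the cohomology of the Springer fibre. The nonzero isotypic parts of these cohomology groups form a basis of the representation ring of the Weyl group. In this basis, parabolic induction from a Levi subgroup $L$ containing $u$ corresponds to induction from the subgroup $A_L(u)$ of $A(u)$; see \cite[\S3]{Ree} and \cite[\S1.1]{Sol}. Hence $\ol R$ is the direct sum, over unipotent classes, of the groups
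\begin{equation}\label{springer}
R^\circ(A(u))\Big/\sum_{L\text{ proper}}\Ind R^\circ(A_L(u)).
\end{equation}

If $u$ is distinguished there are no relations. Otherwise, in the types just listed, $A(u)$ is $1$, $S_2$ or $S_3$, and no $A_L(u)$ has order $3$ \cite[\S13.1]{Car}. If some $A_L(u)$ equals $A(u)$ then \eqref{springer} is zero. If not, the relations are among the regular representation and, for $S_3$, the two representations induced from $S_2$. Any set of these spans a saturated subgroup of $R(A(u))$. So \eqref{springer} is torsion-free.

It now suffices to show that the normaliser fixes each elliptic conjugacy class. A factor of type $A$ has only one such class. At most one factor is of another type, since the affine diagram has only one branch node or multiple edge. The normaliser acts on that factor by automorphisms of its root system. These give inner automorphisms of the Weyl group except in type $D$, where elliptic classes are determined by their characteristic polynomials.
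\end{proof}

\begin{remark}\label{D9}
The bound in type $D$ matters. By the proof of Lemma \ref{endpoint}, restriction identifies $R(W(D_9))$ with the $\chi$-coinvariants of $M$ in degree $9$. The parabolically induced representations are spanned by $g_9$ and the multiples of the $u_k$. Hence $\ol R(W(D_9))$ is the degree $9$ part of $\ol M/((1-\chi)\ol M+\Z\bar g_9)$. By the proof of Lemma \ref{basis}, the class of $\bar g_5\bar g_3\bar g_1$ has order two there.

So the assertion in \cite[\S1.1]{Sol} that $\ol R$ is torsion-free for every Weyl group fails for $D_9$; type $D$ is treated there by analogy with type $B$. For this reason we do not use the comparison in \cite{Sol} between integral $K$-theory and the cohomology of the extended quotient.
\end{remark}

\subsection{Quotients of fixed spaces}

\begin{lemma}\label{quotients}
The integral homology of $\ft^P/N(P)$ is torsion-free. The stabiliser in $\Omega$ of the conjugacy class of $P$ acts trivially on it.
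\end{lemma}

\begin{proof}
The group $N(P)/P$ acts on the affine space $\ft^P$ as a crystallographic group. A chamber for its reflection subgroup is the product of a compact polytope and an affine space, say of dimension $d$. Contracting the polytope to its barycentre shows that $\ft^P/N(P)$ is homotopy equivalent to a compact quotient of $\R^d$. We first bound $d$.

Work in the complexification $\mathbf G$ of $G$. Take a generic $x\in\ft^P$, and let $\fl$ be the Lie algebra of the centraliser of $s=\exp x$. Its centre $\fz$ is the complexified direction space of $\ft^P$. Let $\fa$ be a principal $\mathfrak{sl}_2$ in $\fl$, and let $\ff$ be the centraliser of $\fa$ in the Lie algebra of $\mathbf G$. Then $\ff$ is reductive and $\ff\cap\fl=\fz$.

Let $\beta$ be a nonzero weight of $\fz$ on $\ff$, and choose an eigenvector for $s$ of weight $\beta$. Moving $x$ within $\ft^P$, we find $y$ such that $\exp y$ fixes this vector. Let $\fl_y$ be the Lie algebra of the centraliser of $\exp y$. The centraliser of $\fz$ in $\fl_y$ is $\fl$. So $\fz$ is a Cartan subalgebra of the reductive algebra $\ff\cap\fl_y$, and $\beta$ is a root. A representative of the reflection in $\beta$ normalises $\fz$ and $\fl$. After multiplication by an element of the group of $\fl$, it normalises the maximal torus. It thus gives an element of the Weyl group of $\fl_y$, which is the stabiliser of $y$ in $W_a$. This element acts on $\ft^P$ as a reflection with mirror parallel to $\ker\beta$.

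The common kernel of the weights $\beta$ is central in $\ff$. So $d$ is at most the dimension of the centre of $\ff$. By the tables in \cite[\S13.1]{Car} this dimension is at most $1$, with two exceptions: the nilpotent classes $D_4(a_1)$ in $E_6$ and $A_4+A_1$ in $E_7$, for which $\ff$ is abelian of dimension $2$.

If $d=2$, then $\ff=\fz$ and $s$ lies in the Levi subgroup $\mathbf M$ which centralises $\ff$. This has type $D_4$ or $A_4+A_1$. The nilpotent class is distinguished in $\mathbf M$ and has trivial component group in the adjoint group of $\mathbf M$. Hence the centraliser of $\fa$ in $\mathbf M$ is $Z(\mathbf M)=Z(\mathbf G)Z(\mathbf M)^\circ$. It contains $s$, so $\ft^P$ is a plane containing a coweight.

Whenever $\ft^P$ contains a coweight $v$, the normalisers of $P$ in $W_a$ and $W_a'$ are each generated by translations and the same finite group fixing $v$. Then $\ft^P/N(P)$ is the quotient of a torus by a finite linear group. The stabiliser in $\Omega$ acts by translations, hence trivially on rational homology. In dimension $2$ the quotient is a surface which is orientable or has boundary, so its homology is torsion-free. This settles the case $d=2$.

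If $d\leq1$, the quotient is contractible or homotopy equivalent to a circle. It remains to exclude a sign action on $H_1$. This could only occur in type $E_7$, with $\ft^P$ of positive dimension and containing no coweight.

The affine diagram is a chain with marks $1,2,3,4,3,2,1$, with an extra node of mark $2$ joined to the middle. Take $P$ to be generated by a set of nodes. At least two nodes are omitted. Their marks have a common factor, since otherwise $\ft^P$ would contain a coweight. Suppose that a node of mark $2$ in the chain is omitted. Then $\ft^P$ contains a vertex with stabiliser $W(A_1+D_6)$. The central inversion at this vertex lies in $N(P)$, so $H_1=0$.

Otherwise we omit either the two nodes of mark $3$, or the middle node and the extra node. Then $\ft^P$ is a line, and $P$ is $3A_2\subset A_5+A_2$ or $2A_3\subset A_7$. The permutation exchanging the two blocks in $S_6$, respectively $S_8$, normalises $P$ and reflects the line. Again $H_1=0$.
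\end{proof}

\begin{theorem}\label{exc}
The algebra $A(G)$ is tame for every exceptional $G$.
\end{theorem}

\begin{proof}
The Bredon chain complex of $\ft$ is the sum of the groups $R(W_e)$ over the faces $e$ of an alcove, where $W_e$ is the stabiliser. Its differentials are signed induction maps. Let $\mathcal F_kR(W_e)$ be spanned by the representations induced from parabolic subgroups of rank at most $k$. Induction gives a surjection
$$\bigoplus_P\ol R(P)\to\mathcal F_kR(W_e)/\mathcal F_{k-1}R(W_e),$$
where $P$ runs over the $W_e$-classes of parabolic subgroups of $W_e$ of rank $k$. After complexification, the target is the space of class functions on the elements whose fixed space has codimension $k$. Each such element is elliptic in a unique parabolic subgroup. By Lemma \ref{elliptic} the map is therefore a complex isomorphism with torsion-free source, and so is an isomorphism.

For a fixed $P$, the pairs consisting of a face $e$ and a $W_e$-class of conjugates of $P$ in $W_e$ index the cells of $\ft^P/N(P)$. So the associated graded complex is
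$$\bigoplus_PC_*(\ft^P/N(P))\otimes\ol R(P),$$
summed over the conjugacy classes of parabolic subgroups of $W_a$. By Lemmas \ref{elliptic} and \ref{quotients} its homology is a permutation $\Omega$-module. Over $\C$ the filtration is split by the supports of class functions. The spectral sequence of the filtration thus has a torsion-free first page and collapses rationally, so it collapses. Hence the Bredon homology is a permutation module, and so is its dual, the Bredon cohomology.

The Atiyah-Hirzebruch spectral sequence for $K^*_{W_a}(\ft)=K_*(A(G))$ collapses rationally \cite{LO}, and so it too collapses. Therefore $K_*(A(G))$ is a permutation module. This proves the theorem when $\Omega$ is trivial. In types $E_6$ and $E_7$ we have $K_*^\Omega(A(G))=K_W^*(T/\Omega)$, and $G/\Omega$ is the Langlands dual of $G$. This group is torsion-free by \eqref{duality}, and Lemma \ref{prime} applies.
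\end{proof}

\section{Integral Langlands duality}\label{end}

\subsection{The proof of Theorem \ref{main}}

Since $\cK_*(G^\vee)=K_W^*(T)$ and the hypotheses are invariant under duality, we may prove the statements on torsion for $K_W^*(T)$. Write $G=(S\times G_1\times\dots\times G_s)/Z$, where $S$ is a torus, the $G_i$ are simple and simply connected, and $Z$ is finite and central. As $Z$ acts freely on the maximal torus of the product,
$$K_W^*(T)\cong K_*^Z\big(C(S)\otimes A(G_1)\otimes\dots\otimes A(G_s)\big).$$
If no factor has type $D_n$ with $n\in\cN$, then every tensor factor is tame, by Proposition \ref{typeA}, Corollary \ref{BCD} and Theorem \ref{exc}. Lemma \ref{tame} shows that $K_W^*(T)$ is torsion-free.

In general, the same results express $K_W^*(T)$ as a sum of groups $K_*^{F\times Z}(C(T')\otimes B)$. Here $B$ is toral, $T'$ is a product of tori $T_r$, and $F$ is the product of the corresponding groups $F_r$, acting trivially on $B$. Write $F\times Z=F'\times Z'$, with $F'$ a $2$-group and $Z'$ of odd order. Then $Z'$ acts trivially on $T'$, so our group is $K_*^{F'}(C(T')\otimes B')$ with $B'=B\rtimes Z'$. By Lemma \ref{tame}, $K_*^C(B')$ is torsion-free for every $C\leq F'$.

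Invert $2$. By Artin induction, $K_*^{F'}(C(T')\otimes B')$ embeds in the sum of the groups $K_*^C(C(T')\otimes B')$ over cyclic $C\leq F'$. We show that these are torsion-free by induction on $|C|$. For $C=1$ this follows from the K\"unneth theorem.

For $C\neq1$ let $\theta$ be the character of order two, with kernel $C'$. The summand cut out by the idempotent $\frac12(1+\theta)$ embeds in $K_*^{C'}(C(T')\otimes B')$, because $\Ind\circ\Res=1+\theta$. The idempotent $\frac12(1-\theta)$ restricts to zero on every proper subgroup. It therefore kills the contribution of every cell outside the fixed set $(T')^C$. So the summand that it cuts out is a summand of $K^*((T')^C)\otimes K_*^C(B')$. This is torsion-free, since $(T')^C$ is a finite disjoint union of tori.

We have shown that $\cK_*(G)$ has no odd torsion. The isomorphisms now follow from the equality of ranks in \eqref{duality}. Both group $C^*$-algebras are separable and of type I, so the universal coefficient theorem lifts an isomorphism of their $K$-theory to a $KK$-equivalence.\qed

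\subsection{The spin groups}

\begin{proof}[Proof of Theorem \ref{sharp}]
We have $\cK_*(\PSO(2n))=K_*(A(\Spin(2n)))$. By Theorem \ref{decomposition} this is the sum of a free abelian group and the groups $K_*(P_{r(\lambda)})$ for $\lambda\in\mathcal P_n$. Since $r(\lambda)\equiv n\pmod2$, Theorem \ref{Pr} shows that the torsion is $(\Z/2)^{t_n}$ in degree $n$ and zero in degree $n+1$. The statement for $\Spin(2n)$ follows from \eqref{duality}.

For $n\in\cN$ we have $t_n>0$, so the graded groups for $\Spin(2n)$ and $\PSO(2n)$ are not isomorphic. The other groups of type $D_n$ are $\SO(2n)$ and the half-spin groups, each of which is isomorphic to its Langlands dual. All remaining simple groups are covered by Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{affine}]
Under the hypotheses $G^\vee$ is isomorphic to the universal cover of $G$, so $W_a(G)\cong W_a'(G^\vee)$. Apply Theorems \ref{main} and \ref{sharp}.
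\end{proof}

\begin{remark}
The sector for $\PSO(2n)$ attached in \cite{MNPW} to $\lambda\in\mathcal P_n$ with $r=r(\lambda)\geq3$ has the homotopy type of $\RP^r$ for odd $r$, and of $\Sigma\RP^{r-1}$ for even $r$. The torsion in its integral cohomology is $(\Z/2)^{\lfloor(r-1)/2\rfloor}$, in degrees congruent to $r+1$ modulo $2$. This agrees with the contribution of $\lambda$ to the torsion of $K^*_W(T_{\PSO(2n)})$.
\end{remark}

\begin{remark}
We have not computed the $2$-torsion for the half-spin groups with $n\in\cN$. Nor have we classified the non-simple groups, among those with a factor of type $D_n$ with $n\in\cN$, for which the integral isomorphism holds. By \eqref{duality} it holds exactly when $\cK_0(G)$ and $\cK_1(G)$ have isomorphic torsion, as happens for the self-dual group $\Spin(18)\times\PSO(18)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Car} R. W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

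\bibitem{GP} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori-Hecke algebras}, Oxford University Press, 2000.

\bibitem{GT} K. Gomi and G. C. Thiang, \emph{Crystallographic T-duality}, arXiv:1806.11385.

\bibitem{Ko} M. K\"ohler, \emph{Universal coefficient theorems in equivariant $KK$-theory}, PhD thesis, G\"ottingen, 2010.

\bibitem{LO} W. L\"uck and B. Oliver, \emph{Chern characters for the equivariant $K$-theory of proper $G$-CW-complexes}, in Cohomological methods in homotopy theory, Progr. Math. 196, Birkh\"auser, 2001.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem{MNPW} D. Majda, G. A. Niblo, R. Plymen and N. Wright, \emph{Geometry and topology of the tempered Iwahori-spherical representations of a split semisimple $p$-adic group}, arXiv:2607.07525.

\bibitem{MN} R. Meyer and G. Nadareishvili, \emph{A universal coefficient theorem for actions of finite groups on $C^*$-algebras}, arXiv:2406.11787.

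\bibitem{MeNe} R. Meyer and R. Nest, \emph{The Baum-Connes conjecture via localisation of categories}, Topology 45 (2006), 209--259.

\bibitem{NPW1} G. A. Niblo, R. Plymen and N. Wright, \emph{Extended affine Weyl groups, the Baum-Connes correspondence and Langlands duality}, arXiv:1512.06662.

\bibitem{NPW2} G. A. Niblo, R. Plymen and N. Wright, \emph{Poincar\'e duality and Langlands duality for extended affine Weyl groups}, Ann. K-Theory 3 (2018), 491--522.

\bibitem{NPW3} G. A. Niblo, R. Plymen and N. Wright, \emph{Stratified Langlands duality in the $A_n$ tower}, J. Noncommut. Geom. 13 (2019); arXiv:1611.05218.

\bibitem{NPW4} G. A. Niblo, R. Plymen and N. Wright, \emph{Centralisers, complex reflection groups and actions in the Weyl group $E_6$}, arXiv:2205.08230.

\bibitem{Ree} M. Reeder, \emph{Euler-Poincar\'e pairings and elliptic representations of Weyl groups and $p$-adic groups}, Compositio Math. 129 (2001), 149--181.

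\bibitem{Rei} I. Reiner, \emph{Integral representations of cyclic groups of prime order}, Proc. Amer. Math. Soc. 8 (1957), 142--146.

\bibitem{SSG} K. Shiozaki, M. Sato and K. Gomi, \emph{Atiyah-Hirzebruch spectral sequence in band topology: general formalism and topological invariants for 230 space groups}, arXiv:1802.06694.

\bibitem{Sol} M. Solleveld, \emph{Topological $K$-theory of affine Hecke algebras}, Ann. K-Theory 3 (2018). References are to arXiv:1610.06722.

\end{thebibliography}

\end{document}
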